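\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}

\newcommand{\rd}{{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Duration and accuracy of multiband control pulses in driven optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A resonant $\pi$ pulse in a shaken optical lattice inverts two Bloch bands only near selected quasimomenta. We ask how long a pulse must be to perform an arbitrary quasimomentum-dependent unitary transformation of the lowest $N$ bands of a cosine lattice, with a homogeneous force as the only control. If the target can be approximated to accuracy $\epsilon$ by a trigonometric polynomial of degree $L$, we construct a smooth pulse with error $3\epsilon$ whose duration and amplitude are polynomial in $L$ and $\ln(1/\epsilon)$. The error is uniform over the Brillouin zone and includes phases and losses to all higher bands. We also prove a converse. It follows that a target can be reached in a time polylogarithmic in $1/\epsilon$ if and only if it is of Gevrey class, and in polynomial time if and only if it is H\"older continuous. In particular, there are $\pi$ pulses for the entire zone whose error decreases as a stretched exponential of their duration.
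\end{abstract}

\maketitle

\section{Introduction}

Shaking an optical lattice is by now a standard way of manipulating ultracold atoms~\cite{Eckardt17}. Numerically optimized motions of the lattice have been used to build interferometers~\cite{Weidner18}, to prepare motional states of a condensate~\cite{Dupont21}, and to perform robust unitary operations on such states~\cite{Flament25}. All atoms feel the same force, whereas their transition frequencies depend on the quasimomentum $k$. Controlling a wave packet therefore means controlling a continuum of systems with a single signal.

Arlinghaus and Holthaus~\cite{AH11} analyzed this situation in terms of adiabatic motion on quasienergy surfaces. They identified an analog of the $\pi$ pulse and observed that its area condition cannot be satisfied for all $k$ at once. They used this fact to cut a piece out of a momentum distribution, and asked which final distributions can be reached by sequences of pulses. At about the same time, Khani {\em et al.}~\cite{Khani12} optimized a two-band gate over the zone numerically. They modulated both the position and the depth of the lattice and obtained average fidelities above 98\% in a six-band model.

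Rigorous results concern neighboring problems. Continuous ensembles of spins are approximately controllable~\cite{Li09,BCR10}, and the design of pulses for spins is closely tied to polynomial approximation~\cite{Pauly91,Low16}. For ensembles of systems with finitely many levels, one weak chirped field inverts populations, with error bounds that decay as a power of the duration~\cite{Robin22,Liang25}. Single systems with infinitely many discrete levels are approximately controllable under nonresonance conditions~\cite{Chambrion09}. Costs polylogarithmic in the error are known from the Solovay--Kitaev theorem~\cite{Dawson06}, which has recently been extended to bosonic systems with bounded photon number~\cite{Rudolph26}. The lattice problem, however, combines a continuum of quasimomenta with infinitely many bands. Since these bands cover almost the whole upper energy axis, a periodic drive generally meets multiphoton resonances somewhere in the zone.

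Here we give a quantitative answer to the reachability question for the full single-particle problem. We show that the necessary pulse duration is determined, up to polynomial equivalence and logarithms of the error, by the smoothness of the target as a function of $k$. We are not aware of an earlier result of this kind for a lattice. Section~\ref{sec:2} states the results and establishes adiabatic following in a rapidly shaken lattice. In Sec.~\ref{sec:3} we imprint independent, arbitrary phases on several bands. These phases are used in Sec.~\ref{sec:4} to turn a crude mixing pulse into an arbitrary interband transformation. Section~\ref{sec:5} proves the converse.

Several of our tools are borrowed. Rapid shaking is known to renormalize the lattice depth by a Bessel function~\cite{Wickenbrock12,Cabrera18}. We use iterated averaging~\cite{Neishtadt84,Abanin17,Novicenko17} and superadiabatic projections~\cite{Berry87,Nenciu93,Joye93}, and derive the uniform estimates that we need. Averaging a band along a trajectory in $k$ space is the principle of dynamic localization~\cite{Dunlap86,Dignam02}. The two-level structure of smooth Bragg pulses is discussed in Ref.~\cite{Siemss20}, and Sec.~\ref{sec:4b} is a variant of the spin echo~\cite{Hahn50}.

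\section{Adiabatic transport in a rapidly shaken lattice}
\label{sec:2}

\subsection{Model and results}

Consider a lattice of depth $V_0$ made by light of wave number $k_{\rm L}$, with recoil energy $E_{\rm r}$. We measure lengths in units of $1/(2k_{\rm L})$ and energies in units of $4E_{\rm r}$, and set $\hbar=1$. In the co-moving frame the Hamiltonian is
\begin{equation}
H_F(t)=p^2+V\cos x-F(t)x ,
\label{eq:HF}
\end{equation}
where $V=V_0/(8E_{\rm r})>0$ is fixed. Quasimomenta are defined modulo 1.

We shall need the bands of all depths $0\le v\le V$. Let $E_n(k;v)$ and $u^v_{n,k}$ be the ordered eigenvalues and normalized eigenfunctions of $(p+k)^2+v\cos x$ on $2\pi$-periodic functions. Let $\Pi_j$ project onto the lowest $j$ of them. For $v>0$ the gap between bands $j$ and $j+1$ is open~\cite{Ince22}. It is narrowest at $k=j/2$, where its width for $v\to0$ is $\gamma_jv^j[1+O(v)]$ with $\gamma_j>0$~\cite{Levy63}. Hence
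\begin{equation}
E_{j+1}(k;v)-E_j(k;v)\ge c\,v^j .
\label{eq:gap}
\end{equation}
For $v=0$ this gap equals $2j|k-j/2|$ when $|k-j/2|\le1/2$. It is therefore bounded below by a constant, uniformly in $v$, if $k$ keeps a distance $1/8$ from $j/2$ modulo 1. The Bloch waves $\re^{\ri kx}u^V_{n,k}$ can be chosen analytic and periodic in $k$~\cite{Kohn59}. We fix such a choice and extend it to $0<v\le V$ by parallel transport.

A pulse is an integrable force on an interval $[0,T]$. It shifts each quasimomentum by its impulse $a=\int_0^TF\,\rd t$. The periodic part of the wave function evolves with the propagator $U(k)$ generated by $(p+k+\int_0^tF)^2+V\cos x$. The transition amplitudes
\begin{equation}
U_{n'n}(k)=\langle u^V_{n',k+a}|U(k)|u^V_{n,k}\rangle
\end{equation}
are periodic in $k$. Pulses of zero impulse conserve $k$. The general target on the lowest $N$ bands is thus a unitary $N\times N$ matrix $W(k)$, which we assume to be continuous and periodic. The error of a pulse is
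\begin{equation}
\min_{\gamma}\,\sup_k\big\|[\re^{\ri\gamma}U(k)-W(k)]\,\Pi_N\big\| .
\label{eq:err}
\end{equation}
This is the worst-case norm error over all wave packets in these bands, including leakage. Only one global phase is disregarded.

Let $d_L$ be the distance of $W$, in the supremum norm, from the matrix-valued trigonometric polynomials of degree at most $L$. Our results are the following.

\medskip\noindent
{\bf Result 1.} {\em There is an exponent $\alpha$, depending only on $N$, with the following property. For every $V>0$, every target $W$, and every sufficiently large integer $L$, there is a smooth pulse of zero impulse with}
\begin{equation}
T\le L^\alpha,\quad \max|F|\le L^\alpha,\quad \text{error}\le2d_L+\re^{-L}.
\label{eq:R1}
\end{equation}

\noindent
{\bf Result 2.} {\em For every $V>0$ and $W$ there are constants $C$ and $\epsilon_0$ with the following property. If a pulse of zero impulse, of any amplitude, and of duration at most $T$ (with $T\ge1$) has error at most $\epsilon\le\epsilon_0$, then}
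\begin{equation}
d_L\le2\epsilon\quad\text{for all}\quad L\ge CT\,[T+\ln(1/\epsilon)] .
\label{eq:R2}
\end{equation}

The construction uses the lowest $B=N+2$ bands. Constants $c,C>0$ may depend on $V$, $N$, and $W$, whereas exponents written as $O(1)$ depend only on $N$. We call a quantity {\em polynomial} if it is at most $L^{O(1)}$ for large $L$, {\em polynomially small} if its inverse is polynomial, and {\em negligible} if it is at most $L^{O(1)}\re^{-2L}$. A transformation is {\em realizable} if a smooth pulse of polynomial duration and amplitude performs it up to a global phase and a negligible error. Errors of unitary operations add, so products of polynomially many realizable transformations are realizable.

An $L$-dependent function $f(k)$ is called {\em tame} if
\begin{equation}
|\partial_k^rf|\le L^{\kappa(r+1)}\qquad(0\le r\le L)
\end{equation}
with $\kappa=O(1)$. Since $r!\le L^r$, the Leibniz and Fa\`a di Bruno formulas show that tameness is preserved by products, and by analytic functions evaluated at a fixed distance from their singularities. If $f$ is also periodic, its Fourier coefficients obey $|\hat f(m)|\le L^\kappa(L^\kappa/|m|)^L$. The part of its Fourier series with $|m|>L^{\kappa+1}$ is then negligible.

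\subsection{Spreading of the wave function}

Our elementary pulses combine a slow force with a rapid oscillation,
\begin{equation}
F=\dot A+\tfrac12\ddot Q,\qquad Q(t)=K(t)\sin\Omega t ,
\end{equation}
where $A(0)=0$ and $K$ vanishes near both ends. We split off the factor $\exp[-\ri Q(p+k)-\ri\int_0^t(\dot QA+\dot Q^2/4)]$ from the wave function. At the end of the pulse this factor is a global phase, which we drop. What remains evolves with
\begin{equation}
H(t)=[p+k+A(t)]^2+V\cos[x+Q(t)] .
\label{eq:H}
\end{equation}
An arbitrary pulse also has this form, with $Q=0$. Two estimates hold for all $A$ and $Q$.

First, $\|\re^{|p|}\cos(x+Q)\re^{-|p|}\|\le3$. The Dyson series in the potential therefore gives
\begin{equation}
\|\re^{|p|}U(k)\re^{-|p|}\|\le\re^{3VT},
\label{eq:cone}
\end{equation}
and the same bound holds at intermediate times. The low eigenfunctions obey $\|\re^{|p|}u^v_{n,k}\|\le C$ for bounded $k$. Indeed, by the eigenvalue equation, each plane-wave coefficient of sufficiently high order is at most $\re^{-2}$ times the larger of its two neighbors. For $v=V$ this also holds in a complex strip around the real $k$ axis.

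Second, write $U=U_0U_{\rm I}$, where $U_0$ is the propagator of the kinetic term. In the generator of $U_{\rm I}$, the quasimomentum appears only through factors $\re^{\pm2\ri kt}$. For complex $k$ this generator thus differs from a Hermitian one by at most $V(\re^{2|{\rm Im}\,k|T}-1)$. Moreover, with $\xi=2\int_0^TA\,\rd t$, the operator $\re^{\ri k\xi}U_0$ is diagonal in momentum and has modulus $\exp[2T(p+{\rm Re}\,k)\,{\rm Im}\,k]$. This growth is absorbed by the decay of the final eigenfunction. For $n,n'\le B$ and any duration up to $T\ge1$, the amplitudes are therefore analytic for $|{\rm Im}\,k|\le c/T$, with
\begin{equation}
|\re^{\ri k\xi}U_{n'n}(k)|\le C\exp(CT^2|{\rm Im}\,k|).
\label{eq:strip}
\end{equation}
If $|A|\le1$ and $T$ is polynomial, Cauchy's estimates in the strip $|{\rm Im}\,k|\le c/T^2$ show that $U_{n'n}$ is tame. These bounds do not depend on $\Omega$.

\subsection{Adiabatic following of the dressed bands}
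\label{sec:2c}

Averaging Eq.~\eqref{eq:H} over the carrier gives
\begin{equation}
h(t)=[p+k+A(t)]^2+v(t)\cos x,\quad v=VJ_0(K).
\end{equation}
We keep $K\ge0$ below the first zero of the Bessel function $J_0$, so that $v$ decreases with $K$ and covers $(0,V]$. We also require that $|A|\le1$ and that $A$ be constant near both ends. The envelope $(A,K)$ has {\em time scale} $T_0$ if the $r$th derivatives of $A$ and $K$ are bounded by $(r!)^2T_0^{-r}$ for all $r\ge1$. All our envelopes are built from one nondecreasing step function $b(s)$, equal to 0 near $s\le0$ and to 1 near $s\ge1$, with $|b^{(r)}|\le C^r(r!)^2$.

Let $T$ be polynomial, let $g\le1$ and $\eta$ be polynomially small, and let $T_0\ge L^3g^{-5}$. We claim that a polynomial $\Omega$ can be chosen such that the following holds for all $k$ and for initial states in the lowest $B$ bands.

(a) The evolutions under $H(t)$ and $h(t)$ differ by $O(1/L)$ at all times.

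(b) Suppose that the $j$th gap of $h(t)$, with $j\le B$, is never smaller than $g$. Then either evolution carries $\Pi_j(0)$ to $\Pi_j(t)$ with error $O(1/L)$, and to $\Pi_j(T)$ with negligible error.

(c) Suppose that (b) applies to all $j\le B$, and that the envelope has a plateau with $A=0$ and constant $v$. Prolong the plateau by $\tau$, up to a given polynomial $\tau_{\max}$. Up to negligible error, this multiplies $U_{nn}$ by $\re^{-\ri\tau\varepsilon_n(k)}$. Here $\varepsilon_n$ is independent of $\tau$, and $|\varepsilon_n(k)-E_n(k;v)|\le\eta$.

\smallskip
{\em Truncation.} Take $0\le k<1$ and restrict to $|p|\le P=3VT+2L$, with $\tau_{\max}$ included in $T$. The truncated evolution also obeys Eq.~\eqref{eq:cone}, so its amplitudes at the cutoff are $O(\re^{-2L})$. By Duhamel's formula it differs negligibly from the true one. The truncated low eigenfunctions of $h(t)$ solve the truncated eigenvalue problem up to $O(\re^{-P})$. By the min-max principle and the gap condition, the eigenvalues and projections that we use change negligibly as well. We may thus work with matrices of norm $O(P^2)$.

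\smallskip
{\em Removal of the carrier.} Treat $\varphi=\Omega t$ as an independent angle. At each fixed $t$ define
\begin{equation}
|X|_r=\sum_{s=0}^r\frac{\rho^s}{s!}\sup_\varphi\|\partial_t^sX\|,\qquad\rho=\frac{c_*gT_0}{L},
\end{equation}
where $c_*$ is a small constant and $r\le3L$. These seminorms are submultiplicative and satisfy $|\partial_tX|_{r-1}\le(r/\rho)|X|_r$. The deviations of $A$ and $K$ from their values at time $t$ have seminorm at most $6c_*g$. Hence $|H|_r\le CP^2$, and the oscillating part of $H$ has seminorm at most $C$.

Starting from $H_0=H$, split $H_\ell=\bar H_\ell+\tilde H_\ell$ into its mean over $\varphi$ and the remainder. Let $X_\ell$ be the solution of $\Omega\,\partial_\varphi X_\ell=\tilde H_\ell$ with mean zero, so that $|X_\ell|_r\le2\pi|\tilde H_\ell|_r/\Omega$. Splitting off $\re^{-\ri X_\ell}$ from the wave function gives the Hamiltonian
\begin{align}
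H_{\ell+1}={}&\re^{\ri X_\ell}H_\ell\,\re^{-\ri X_\ell}\nonumber\\
&-\int_0^1\!\rd s\,\re^{\ri sX_\ell}(\tilde H_\ell+\partial_tX_\ell)\re^{-\ri sX_\ell}.
\end{align}
The term $\tilde H_\ell$ cancels to leading order, and therefore
\begin{equation}
|H_{\ell+1}-\bar H_\ell|_{r-1}\le CP^2\Omega^{-1}|\tilde H_\ell|_r .
\end{equation}
For a sufficiently large polynomial $\Omega$, the oscillating part shrinks by at least a factor $\re^{-2}$ in each step, and the bound $|H_\ell|_r\le CP^2$ persists. After $L$ steps the oscillating part is negligible. We are left with $h_{\rm eff}=\bar H_L=h+D$, where $|D|_{2L}\le CP^2/\Omega$. The accumulated transformation differs from the identity by $O(1/\Omega)$. We choose $\Omega$ so large that $|D|_{2L}$ is smaller than $\eta/2$, $g^2/L$, and $1/(LT)$. This proves (a).

The construction is local in time: $h_{\rm eff}(t)$ depends only on the envelope and its derivatives at $t$, and not on the phase of the carrier. On intervals with $K=0$ the transformation is trivial and $h_{\rm eff}=h$.

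\smallskip
{\em Superadiabatic projections.} At fixed $t$, enclose the lowest $j$ eigenvalues of $h(t)$ by a contour of length $O(1)$ at distance at least $g/3$ from the spectrum. On this contour both $[h(t)-z]^{-1}$ and $(p+k+A)[h(t)-z]^{-1}$ have norm at most $C/g$. The deviation of $h$ from $h(t)$ is a combination of $p+k+A(t)$, $1$, and $\cos x$, with coefficients of seminorm $O(c_*g)$. For small $c_*$, a Neumann series thus gives $|(h+D'-z)^{-1}|_r\le C/g$ whenever $|D'|_r\le cg$. The corresponding spectral projections $\Pi[D']$ of $h+D'$ obey
\begin{gather}
|\Pi[D']|_r\le C/g,\nonumber\\
|\Pi[D']-\Pi[D'']|_r\le Cg^{-2}|D'-D''|_r .
\end{gather}
Now set $\cP_0=\Pi[D]$ and
\begin{equation}
\cK_\ell=\ri[\dot\cP_\ell,\cP_\ell],\qquad\cP_{\ell+1}=\Pi[D-\cK_\ell].
\end{equation}
Since $L/\rho\le Cg^4/L$, we find inductively
\begin{gather}
|\cK_\ell|_{r-1}\le Cg^2/L,\nonumber\\
|\cP_{\ell+1}-\cP_\ell|_{r-1}\le(C/L)\,|\cP_\ell-\cP_{\ell-1}|_r .
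\end{gather}
Both $\cP_1-\cP_0$ and $\cP_0-\Pi_j$ are $O(1/L)$. Hence $\cP_L=\Pi_j+O(1/L)$, while $\cK_L-\cK_{L-1}$ is negligible. We have $\ri\dot\cP_L=[\cK_L,\cP_L]$, and $\cP_L$ commutes with $h_{\rm eff}-\cK_{L-1}$. Thus
\begin{equation}
\ri\dot\cP_L-[h_{\rm eff},\cP_L]=[\cK_L-\cK_{L-1},\cP_L],
\end{equation}
so the evolution transports $\cP_L$ with negligible error. Wherever the envelope is constant, $\cP_L$ is the spectral projection of $h_{\rm eff}$. This proves (b); for the evolution under $h$, take $D=0$.

Under the assumptions of (c), the state on the plateau is an eigenvector of the constant matrix $h_{\rm eff}$, up to negligible error. We call its eigenvalue $\varepsilon_n(k)$. By locality, prolonging the plateau leaves $h_{\rm eff}$ unchanged in the other parts of the pulse. This proves (c).

We also need the phases of the diagonal amplitudes to be periodic. Suppose that the overlap of the evolving state with a continuous, $k$-periodic family of reference Bloch waves never vanishes during the pulse. This overlap deforms the constant 1 into $U_{nn}(k)$, which then has winding number zero. If also $|U_{nn}|\ge1/2$, then $\arg U_{nn}$ is a tame periodic function. In particular, this is the case when (b) applies to all $j\le B$.

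\section{Imprinting phases on the bands}
\label{sec:3}

A wave packet that waits at the shifted quasimomentum $k+a$ in a lattice of depth $v$ acquires a phase proportional to $E_n(k+a;v)$. We shall synthesize arbitrary phases from such contributions. To address the bands separately, we need their Fourier coefficients $\hat E_n(m;v)$ to be linearly independent as functions of the depth, in a quantitative sense.

\subsection{Independence of the dispersion relations}
\label{sec:3a}

We show the following. {\em For every large $M$ there are $J=4B+2$ depths $v_l$ between $M^{-O(1)}$ and $V$ such that, for all $|m|\le M$, the $B\times J$ matrix $\hat E_n(m;v_l)$ has a right inverse of norm $M^{O(1)}$.}

It suffices to treat the partial sums $\Sigma_j=E_1+\dots+E_j$ with $j\le B$. The reason for the independence is that $\hat\Sigma_j$ has a logarithmic singularity at $v=0$, which first appears at order $v^{2j}$. With $\delta=k-j/2$, the function $\Sigma_j$ is even in $\delta$, so that
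\begin{equation}
\hat\Sigma_j(m;v)=(-1)^{jm}\int_{-1/2}^{1/2}\rd\delta\;\Sigma_j\cos2\pi m\delta .
\label{eq:Sig}
\end{equation}
Put $v_0=c/M$ with small $c$. For $|\delta|\ge1/M$ the free gap is at least $2/M$. This part of the integral is therefore analytic and bounded for complex $|v|\le v_0$.

Near $\delta=v=0$ the levels $j$ and $j+1$ are isolated from all others. Hence $\Sigma_{j-1}$, $\Sigma_{j+1}$, and $(E_{j+1}-E_j)^2$ are analytic in a fixed complex neighborhood. The last function is even in $\delta$ and equals $4j^2\delta^2$ at $v=0$. The implicit function theorem, applied in the variable $\delta^2$, factorizes it as $[\delta^2+y(v)]\,w(\delta,v)^2$. Here $y$ and $w$ are analytic, $w$ is even in $\delta$, and
\begin{equation}
w(0,0)=2j,\qquad y=\Big(\frac{\gamma_j}{2j}\Big)^2v^{2j}[1+O(v)].
\end{equation}
We obtain
\begin{equation}
\Sigma_j=\tfrac12(\Sigma_{j-1}+\Sigma_{j+1})-\tfrac12w\sqrt{\delta^2+y}.
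\end{equation}
Only the last term can be singular. With $s=M\delta$ and $Y=M^2y$, its contribution from $|\delta|\le1/M$ to the integral in Eq.~\eqref{eq:Sig} is $-I/(2M^2)$, where
\begin{equation}
I=\int_{-1}^1\rd s\,\sqrt{s^2+Y}\,f(s).
\end{equation}
The function $f(s)=w(s/M,v)\cos(2\pi ms/M)$ is even, analytic, and uniformly bounded for $|s|\le4$. Moreover, $|Y|\le1/4$ for $|v|\le v_0$.

For real $v>0$, substitute $s=z-Y/(4z)$. Then $I=\int_{z_-}^{z_+}\Phi(z)\,\rd z/z$, with $z_+=(1+\sqrt{1+Y})/2$, $z_-=Y/(4z_+)$, and
\begin{equation}
\Phi(z)=\Big(z+\frac{Y}{4z}\Big)^2f\Big(z-\frac{Y}{4z}\Big).
\end{equation}
This function is analytic for $Y/8\le|z|\le2$ and invariant under $z\to Y/(4z)$. Its Laurent series therefore has the form $\Phi_0+\sum_{r\ge1}\Phi_r[z^r+(Y/4z)^r]$, and
\begin{equation}
I=\Phi_0\ln\frac{4z_+^2}{Y}+2\sum_{r\ge1}\Phi_r\frac{z_+^r-z_-^r}{r}.
\end{equation}
The coefficients are given by integrals over $|z|=2$. They are thus analytic for $|v|\le v_0$, with $|\Phi_r|\le C2^{-r}$ and $\Phi_0=Yf(0)/2+O(Y^2)$. Collecting terms, with $v=v_0\zeta$, we arrive at
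\begin{gather}
\hat\Sigma_j(m;v_0\zeta)=a_j(\zeta)+b_j(\zeta)\ln\zeta,\nonumber\\
b_j(\zeta)=\tfrac14(-1)^{jm}\gamma_j^2v_0^{2j}\zeta^{2j}+O(\zeta^{2j+1}).
\label{eq:log}
\end{gather}
The functions $a_j$ and $b_j$ are analytic for $|\zeta|\le1$ and bounded there uniformly in $M$ and $|m|\le M$.

Take any unit vector $(x_1,\dots,x_B)$. The Taylor coefficients of $\sum_jx_jb_j$ of orders $2,4,\dots,2B$ are obtained from it by a triangular matrix. This matrix has bounded entries, and its diagonal entries are at least $cM^{-2B}$ in modulus. One of these Taylor coefficients therefore has modulus at least $\sigma=M^{-O(1)}$.

The $J$ functions $\zeta^r$ and $\zeta^r\ln\zeta$, with $0\le r\le2B$, are linearly independent. We can thus fix points $\zeta_1,\dots,\zeta_J$ in $[1/2,1]$ at which their values form an invertible matrix. Taylor expansion of Eq.~\eqref{eq:log} at $\zeta=\mu\zeta_l$, for small $\mu$, now gives
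\begin{align}
\max_l\Big|\sum_jx_j&\hat\Sigma_j(m;v_0\mu\zeta_l)\Big|\nonumber\\
&\ge c\sigma\mu^{2B}-C\mu^{2B+1}|\ln\mu| .
\end{align}
For $\mu=\sigma^2$ the right-hand side is at least $M^{-O(1)}$. This bounds the smallest singular value and proves the claim, with $v_l=v_0\mu\zeta_l$.

\subsection{Bloch oscillations with dwell times}
\label{sec:3b}

We now show that {\em the transformation ${\rm diag}(\re^{\ri\phi_1},\dots,\re^{\ri\phi_B})$ is realizable with zero impulse, for any tame real periodic functions $\phi_n(k)$.}

Choose a polynomial $M\ge L$ such that the Fourier tails of the $\phi_n$ beyond $M$ are negligible, and take the depths $v_l$ found above. A {\em step} of type $l$ has four parts. The depth is lowered from $V$ to $v_l$ by raising $K$, held there for a time $1+\tau$, and restored. Then $A$ is changed from 0 to $(-1)^l/R$, where the integer $R$ is fixed below. Each of the three ramps has the shape $b(t/T_1)$. By Eq.~\eqref{eq:gap}, a polynomial $T_1$ suffices to make statements (b) and (c) applicable to all $j\le B$. The step is therefore diagonal, up to negligible error.

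Let $\theta_{nl}$ and $\theta'_{nl}$ be the tame periodic phases of $U_{nn}$ for $\tau=0$ and $\tau=1$. By (c), $\theta_{nl}-\theta'_{nl}$ agrees with $\varepsilon_n$ modulo $2\pi$, up to negligible error. Since $\varepsilon_n$ is close to the continuous function $E_n$, the same multiple of $2\pi$ applies for all $k$. Adding this multiple, we obtain tame periodic functions $\lambda_{nl}$ such that
\begin{gather}
U_{nn}(k)=\re^{\ri[\theta_{nl}(k)-\tau\lambda_{nl}(k)]}+\text{negligible},\nonumber\\
|\lambda_{nl}(k)-E_n(k;v_l)|\le2\eta .
\end{gather}
The bounds on the derivatives of $\theta_{nl}$ and $\lambda_{nl}$ depend on $T_1$, but not on $R$, $\tau_{\max}$, or $\Omega$. We choose $\eta$ polynomially small, such that the matrices $\hat\lambda_{nl}(m)$ with $|m|\le M$ still have right inverses of polynomial norm.

For each $l$ in turn we perform $R$ steps, which make up one Bloch oscillation. The total impulse vanishes because $J$ is even. When the accumulated impulse is $a$ modulo 1, we use the dwell time $\tau=\tau_l(a)/R$, where $\tau_l$ is a nonnegative trigonometric polynomial of degree $M$. Band $n$ then acquires the phase
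\begin{equation}
\sum_l\sum_{a}\Big[\theta_{nl}(k+a)-\frac{\tau_l(a)}{R}\lambda_{nl}(k+a)\Big],
\label{eq:sum}
\end{equation}
where $a$ runs through $0,1/R,\dots,(R-1)/R$. Choose a polynomial $R$ such that the Fourier tails of $\theta_{nl}$ and $\lambda_{nl}$ with $|m|\ge R-M$ are negligible. Up to negligible error, the sum~\eqref{eq:sum} then equals
\begin{equation}
\Theta_n-\sum_{|m|\le M}\re^{2\pi\ri mk}\sum_l\hat\lambda_{nl}(m)\,\hat\tau_l(-m),
\label{eq:lin}
\end{equation}
with constants $\Theta_n=R\sum_l\hat\theta_{nl}(0)$. The unknown phases of the ramps have averaged out, and the dependence on the dwell times is linear.

For $0<m\le M$ we use the right inverses to match the coefficients in Eq.~\eqref{eq:lin} with $\hat\phi_n(m)$. Negative $m$ follow by complex conjugation. The resulting $\hat\tau_l(m)$ are polynomially bounded. The equations for $m=0$ need to hold only modulo $2\pi$. We first give all $\hat\tau_l(0)$ a common large value. We then remove the remaining phases, reduced to $[-\pi,\pi]$, with the right inverse. A polynomial common value ensures that $\tau_l\ge0$.

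The resulting bound $\tau_{\max}$ depends only on $M$, on the bounds for the right inverses, and on the size of the $\phi_n$. It can therefore be fixed before $\Omega$, and the choices are not circular. The total duration is polynomial, and the force is $O(\Omega^2)$. This proves the claim.

It follows that the pure shift $u^V_{n,k}\to u^V_{n,k+a}$ with $|a|\le1$ is realizable as well. One changes $A$ slowly from 0 to $a$ with $K=0$, and then removes the resulting tame phases.

\section{Tailoring interband transitions}
\label{sec:4}

\subsection{A mixing pulse with two-level structure}

Set $T_2=L^4$, $v_*=L^{-5}$, and $\xi_0=1/(10B)$. The mixing pulse first lowers the depth to $v_*$. It then displaces the lattice by $\xi_0$, using
\begin{equation}
A(t)=\frac{\xi_0}{2T_2}\,b'(t/T_2)
\end{equation}
with $t$ counted from the end of the first ramp. Finally it restores the depth. The two ramps have a polynomial duration exceeding $T_2$, long enough for (b) to apply on them to all gaps $j\le B$ of $h(t)$. The impulse is zero. We denote the amplitudes of this pulse by $G_{n'n}(k)$.

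Throughout the pulse $A$ tends to zero as $L\to\infty$. If $k$ is within $1/4$ of an integer, all odd gaps with $j\le B$ therefore stay above a constant. Otherwise the even gaps do. We apply (b) to the entire pulse, with constant $g$ and $T_0=cT_2$. Up to negligible error, $G(k)$ then decomposes into blocks
\begin{equation}
\{1\},\{2,3\},\{4,5\},\dots\quad\text{or}\quad\{1,2\},\{3,4\},\dots,
\label{eq:blocks}
\end{equation}
respectively. We use only the blocks that meet the lowest $B-1$ bands, and these lie within the lowest $B$ bands. For $k$ near $j/2$, the pair $\{j,j+1\}$ is a block.

The entries of the blocks are needed only roughly. By (a) we may replace $H$ by $h$. The ramps then merely contribute phases, up to $O(1/L)$. In the middle part the potential changes the propagator by at most $v_*T_2=1/L$. This propagator thus equals $\re^{-\ri\xi_0(p+k)}$ times the evolution in the static lattice of depth $v_*$, up to a phase and $O(1/L)$. Hence
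\begin{equation}
|G_{n'n}|=\big|\langle u^{v_*}_{n',k}|\re^{-\ri\xi_0(p+k)}|u^{v_*}_{n,k}\rangle\big|+O(1/L).
\label{eq:G}
\end{equation}
For $n\le B$ we have $\|(p+k)u^{v_*}_{n,k}\|\le B$, so that $|G_{nn}|\ge0.8$. At intermediate times the same reasoning, with a smaller displacement, bounds the overlap with $u^{v(t)}_{n,k}$. The phases $\arg G_{nn}$ are therefore tame and periodic.

At $k=j/2$ the Bloch waves of bands $j$ and $j+1$ have opposite parity. For $v_*\to0$ they approach multiples of $\cos(jx/2)$ and $\sin(jx/2)$, in some order. Equation~\eqref{eq:G} then gives $|G_{j+1,j}|\to\sin(j\xi_0/2)>0$. Because $G$ is tame, $|G_{j+1,j}|\ge c$ holds in a window of polynomially small width around $k=j/2$.

\subsection{Selective rotations by an echo}
\label{sec:4b}

Let $R_j(\vartheta)$ be the real rotation by the angle $\vartheta$ in the plane of bands $j$ and $j+1$, acting as the identity on the other bands. We show that {\em $R_j(\vartheta(k))$ is realizable on the lowest $B-1$ bands, for $j\le B-2$ and any bounded tame periodic function $\vartheta$.}

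Before the mixing pulse, we imprint the phases $-\arg G_{nn}$. The combined transformation $\tilde G$ has a positive diagonal. Up to negligible error, its one-dimensional blocks therefore equal 1, and its two-dimensional blocks have the form
\begin{equation}
\begin{pmatrix}\cos\beta&-\re^{-\ri\psi}\sin\beta\\ \re^{\ri\psi}\sin\beta&\cos\beta\end{pmatrix},\qquad\cos\beta\ge0.8 .
\end{equation}
With $Z={\rm diag}[(-1)^n]$ it follows that $Z\tilde GZ=\tilde G^{-1}$ on every block. This holds for both patterns~\eqref{eq:blocks}, so the mixing pulse can be undone in the whole zone.

Assume first that $|\vartheta|$ is smaller than a suitable constant, and that $\vartheta$ is supported in the middle half of the window around $j/2$. On this window we define tame functions $\beta$ and $\psi$ by $\tilde G_{j+1,j}=\re^{\ri\psi}\sin\beta$; then $\sin2\beta\ge c$. Set
\begin{equation}
\theta=\arcsin\frac{\sin\vartheta}{\sin2\beta}
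\end{equation}
on the window and $\theta=0$ elsewhere. Let $Z_j$ be the diagonal matrix with entries $1$ and $-1$ on bands $j$ and $j+1$, and zero otherwise. The sequence
\begin{equation}
\Gamma=\tilde G\,\re^{\ri\theta Z_j}\,Z\tilde GZ
\end{equation}
is realizable by Sec.~\ref{sec:3b}. Up to negligible error it is the identity on all blocks, except for the block $\{j,j+1\}$ inside the window. There, multiplication gives
\begin{equation}
\Gamma=\begin{pmatrix}\re^{\ri\chi}\cos\vartheta&\ri\re^{-\ri\psi}\sin\vartheta\\ \ri\re^{\ri\psi}\sin\vartheta&\re^{-\ri\chi}\cos\vartheta\end{pmatrix},
\end{equation}
where $\chi=\arg(\cos\theta+\ri\cos2\beta\sin\theta)$. With $\psi'=\psi+\pi/2$, this reads
\begin{equation}
\Gamma=\re^{\ri(\chi-\psi')Z_j/2}\,R_j(\vartheta)\,\re^{\ri(\chi+\psi')Z_j/2}.
\label{eq:Gam}
\end{equation}
Where $\vartheta=0$ we have $\chi=0$, and the value of $\psi'$ does not matter. We may thus multiply $\psi'$ by a cutoff function that is built from $b$, equals 1 on the support of $\vartheta$, and vanishes outside the window. Equation~\eqref{eq:Gam} then holds in the whole zone with tame periodic phases. Removing these phases leaves $R_j(\vartheta)$.

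A general $\vartheta$ is split into polynomially many tame pieces of small height and narrow support, using a partition of unity built from $b$. Each piece is moved into the window by a pure shift, executed there, and moved back. Rotations in the same plane commute and their angles add, which proves the claim.

\subsection{Arbitrary targets}

Let $W_L$ be a best approximation to $W$ by a trigonometric polynomial of degree $L$. It is tame by Bernstein's inequality, and its singular values differ from 1 by at most $d_L$, which tends to zero. The unitary matrix $W_L(W_L^\dagger W_L)^{-1/2}$ is therefore tame and lies within $2d_L$ of $W$. We append its inverse determinant as an additional diagonal entry. This gives a tame loop $W'_L$ in $SU(N+1)$, which converges uniformly to the corresponding extension $W'$ of $W$.

Since $SU(N+1)$ is simply connected, $W'$ can be contracted to the identity. Sample this contraction finely and approximate the samples by analytic loops. One obtains finitely many analytic loops $S_0=1,S_1,\dots,S_q$, independent of $L$, such that consecutive loops are uniformly close and $S_q$ is close to $W'$. For large $L$, the product
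\begin{equation}
W'_L=(W'_LS_q^{-1})(S_qS_{q-1}^{-1})\cdots(S_1S_0^{-1})
\end{equation}
thus consists of a fixed number of tame loops near the identity.

The conjugates of the generator of $R_1$ span a nonzero ideal of $su(N+1)$, and hence all of it. Choose a basis among them, given by conjugation with constant matrices $O_1,O_2,\dots$. Then
\begin{equation}
(\vartheta_1,\vartheta_2,\dots)\mapsto\prod_\nu O_\nu R_1(\vartheta_\nu)O_\nu^{-1}
\end{equation}
is an analytic chart near the identity. Each of our loops has this form, with bounded tame periodic angles $\vartheta_\nu(k)$. By Givens elimination, each $O_\nu$ is a finite product of constant rotations $R_j$ and constant diagonal phases.

All factors are realizable with zero impulse, and therefore so is $W'_L$. For large $L$ a negligible error is smaller than $\re^{-L}$, and all constants are absorbed into the exponent $\alpha$. This proves Result~1.

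\section{Limits on the pulse duration}
\label{sec:5}

Consider a pulse as in Result~2, and let $m_0$ be the integer nearest to $\xi/2\pi$. By Eq.~\eqref{eq:strip}, the periodic matrix $\re^{2\pi\ri m_0k}U_{n'n}(k)$, with $n,n'\le N$, is analytic and bounded by $C\re^{CT}$ for $|{\rm Im}\,k|\le c/T$. Its Fourier coefficients are thus at most $C\exp(CT-c|m|/T)$. Truncating its Fourier series at
\begin{equation}
L_1=CT\,[T+\ln(1/\epsilon)]
\end{equation}
causes an error of at most $\epsilon$. Consequently $W$ lies within $2\epsilon$ of a trigonometric polynomial with frequencies in the interval $|m+m_0|\le L_1$.

Now $W$ has some nonzero Fourier coefficient, say at $m_*$. If $2\epsilon_0$ is smaller than its norm, then $m_*$ must belong to this interval. The polynomial therefore has degree at most $2L_1+|m_*|$, which proves Result~2.

The two results can be combined with the classical direct and inverse theorems of approximation theory~\cite{DeVore93}. A periodic function is H\"older continuous exactly when $d_L=O(L^{-\nu})$ for some $\nu>0$, and infinitely differentiable exactly when this holds for all $\nu$. Similarly, $d_L=O(\exp[-L^\nu])$ for some $\nu>0$ characterizes the Gevrey functions, which obey $\|\partial_k^rW\|\le C^{r+1}(r!)^s$ for some $s$. Let $T(\epsilon)$ be the infimum of the durations that achieve the error $\epsilon$. As $\epsilon\to0$, Eqs.~\eqref{eq:R1} and~\eqref{eq:R2} give:

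(i) $T(\epsilon)$ is bounded by a power of $\ln(1/\epsilon)$ if and only if $W$ is of Gevrey class.

(ii) $T(\epsilon)=O(\epsilon^{-\nu})$ for all $\nu>0$ if and only if $W$ is infinitely differentiable.

(iii) $T(\epsilon)=O(\epsilon^{-\nu})$ for some $\nu$ if and only if $W$ is H\"older continuous.

In each case the force can be kept within a bound of the same type as the duration. Stronger forces do not enlarge these classes.

The power of the logarithm in (i) is unavoidable. Take $W=R_1(\vartheta)$ with
\begin{equation}
\sin\vartheta(k)=c\sum_{m\ge1}\exp(-m^{1/s})\cos2\pi mk ,
\end{equation}
where $s\ge2$ and $c$ is small. This is a Gevrey target, and its Fourier coefficients show that $d_L\ge(c/2)\exp[-(L+1)^{1/s}]$. Result~2 then requires $T(\epsilon)\ge c'[\ln(1/\epsilon)]^{s/2}$.

Two special cases connect directly to Ref.~\cite{AH11}. The target that exchanges the lowest two bands is constant, so $d_L=0$. For every large $T$ there is thus a $\pi$ pulse of duration at most $T$ which works for all quasimomenta simultaneously, with
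\begin{equation}
\text{error}\le\exp\big(1-T^{1/\alpha}\big).
\end{equation}
Likewise, let $\vartheta$ be a Gevrey function which equals $\pi/2$ on a chosen interval and vanishes outside a slightly larger one. Then $R_1(\vartheta)$ transfers exactly this slice of the momentum distribution to the second band. Outside the larger interval it leaves the wave packet unchanged, including its phases. This filter also is reached with stretched-exponential accuracy.

\section{Conclusions and open problems}
\label{sec:6}

A homogeneous force suffices to perform any continuous quasimomentum-dependent unitary transformation of finitely many bands, to any accuracy and at every lattice depth. The time required is governed by the approximation of the target by trigonometric polynomials. The step that makes the construction efficient is the linear relation~\eqref{eq:lin} between dwell times and band phases. Once these phases are available, the mixing pulse has to meet only rough requirements, because an echo removes all of its unwanted transitions.

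These results concern scaling and do not provide a laboratory protocol. The exponent $\alpha$ is large and has not been optimized, so the upper and lower bounds agree only up to polynomial equivalence. For constant targets such as the $\pi$ pulse, Result~2 gives no growing lower bound. Our pulses also move the lattice through a sizable fraction of its period, at a frequency that grows as a power of $\ln(1/\epsilon)$ for Gevrey targets. We have not shown that the same accuracy is possible with a force of fixed amplitude.

It would be interesting to settle this last question and to find the optimal exponents. A further problem is to include interactions, which redistribute the quasimomenta of individual atoms and thereby change the set of reachable states.

\end{document}
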